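\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newtheorem*{con}{Br\"uck's Conjecture}
\newtheorem*{tha}{Theorem A}
\newtheorem*{thb}{Theorem B}
\newtheorem*{thc}{Theorem C}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Hyper-order of solutions of a first-order equation]{An Elementary Proof of Infinite Hyper-Order for Solutions of a First-Order Differential Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhao, Zhang, Yang and Liao showed that all entire solutions of
$$g'=e^{\varphi}g+1$$
have infinite hyper-order when $\varphi$ is a transcendental entire function of finite order. We give a short proof that uses neither Nevanlinna theory nor normal families. It needs no assumption on the order of $\varphi$ and also covers polynomials, so Br\"uck's conjecture follows directly.
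\end{abstract}

\maketitle

\section{Introduction and main results}

For an entire function $f$ we write $M(r,f)=\max_{|z|=r}|f(z)|$. We denote its order by $\rho(f)$ and its hyper-order by
$$\rho_2(f)=\limsup_{r\to\infty}\frac{\log^+\log^+\log^+M(r,f)}{\log r};$$
see \cite{Laine}. Two functions share a value $a$ CM if they have the same $a$-points with the same multiplicities. Our subject goes back to the following problem.

\begin{con}[\cite{Bruck}]
Suppose that a non-constant entire function $f$ shares a finite value $a$ CM with $f'$, and that $\rho_2(f)\notin\{1,2,3,\dots\}\cup\{\infty\}$. Then $(f'-a)/(f-a)$ is a non-zero constant.
\end{con}

One case was settled in the paper where the problem was posed.

\begin{tha}[\cite{Bruck}]
The conjecture is true when $a=0$.
\end{tha}

It was later confirmed for $\rho(f)<\infty$ by Gundersen and Yang \cite{GY}, for $\rho_2(f)<1/2$ by Chen and Shon \cite{ChenShon}, and for $\rho_2(f)=1/2$ by Cao \cite{Cao}.

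The sharing hypothesis says that $(f'-a)/(f-a)=e^\varphi$ with $\varphi$ entire. For $a\ne0$, the function $g=f/a-1$ then has the same hyper-order as $f$ and solves
\begin{equation}\label{eq}
g'=e^{\varphi}g+1.
\end{equation}
A result of Yang, which we quote only for first-order equations, leaves a single solution undecided.

\begin{thb}[\cite{Yang}]
For a non-constant entire function $\varphi$, at most one solution of \eqref{eq} fails to satisfy $\rho_2(g)=\rho(e^\varphi)$.
\end{thb}

Polynomial $\varphi$ were studied by Qi and Yang \cite{QiYang} and by Zhang \cite{Zhang}, who obtained $\rho_2(g)=\deg\varphi$ for all solutions. Zhao, Zhang, Yang and Liao then proved the next theorem, and combined it with \cite{Bruck,Zhang} to deduce the conjecture.

\begin{thc}[\cite{ZZYL}]
If $\varphi$ is entire and transcendental and $\rho(\varphi)<\infty$, then $\rho_2(g)=\infty$ for each entire solution $g$ of \eqref{eq}.
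\end{thc}

Their proof first rescales the equation, using Zalcman's lemma and the theorem on completely multiple values. It then applies an auxiliary inequality for the Nevanlinna characteristic. That inequality comes from a logarithmic derivative estimate, an iteration over many circles and the Poisson--Jensen formula.

We give a proof of Theorem C that avoids all of these tools. It relies on Harnack's inequality, Schwarz's lemma and Rouch\'e's theorem (see \cite{Ahlfors}), together with one integration along three line segments. The order of $\varphi$ plays no role in it.

\begin{theorem}\label{th1}
If $\varphi$ is any transcendental entire function, then $\rho_2(g)=\infty$ for each entire solution $g$ of \eqref{eq}.
\end{theorem}

This is an immediate consequence of an explicit lower bound.

\begin{theorem}\label{th2}
If $\varphi$ is a non-constant entire function and $g$ is an entire solution of \eqref{eq}, then for all sufficiently large $r$,
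\begin{equation}\label{main}
\log M(4r,g)\ge\exp\left(\frac{r\,M(r,\varphi')}{4000}\right).
\end{equation}
\end{theorem}

Since polynomials are allowed here, the same bound recovers the other results mentioned above.

\begin{corollary}\label{cor}
If $\varphi$ is a polynomial of degree $n\ge1$, then each entire solution of \eqref{eq} has hyper-order $n$. Moreover, Br\"uck's conjecture is true.
\end{corollary}

Several ideas in the proof come from earlier work. Rescaling \eqref{eq} at a point where $\re\varphi$ is prescribed and $\varphi$ is nearly linear is the strategy of \cite{ZZYL}. For $\varphi(z)=z$, Zhang \cite[\S1.1]{Zhang} observed that the integral of $\exp(-e^z)$ converges along the positive axis but grows linearly over vertical periods; Lemma \ref{l3} is a version of this that survives perturbation. The boundary estimate in Lemma \ref{l1} is the Hopf-type inequality used by Eremenko \cite[Lemma 1]{Eremenko}. Maximizing a weighted derivative, as in Lemma \ref{l2}, is familiar from proofs of Bloch's theorem and of Zalcman's lemma \cite{Zalcman}. All three lemmas are proved in full below.

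\section{Preliminary lemmas}

In the first two lemmas, $\varphi$ is a non-constant entire function and
$$Z=\{z\in\mathbb C:\re\varphi(z)=\re\varphi(0)\}.$$
This is a closed set containing $0$.

\begin{lemma}\label{l1}
If $z^*$ is a point of $Z$ nearest to $z$, then $|\varphi'(z)|\le4|\varphi'(z^*)|$.
\end{lemma}

\begin{proof}
We may assume that $s=|z-z^*|>0$. For one choice of sign, the harmonic function $u=\pm\re(\varphi-\varphi(0))$ is positive in the disc $|\zeta-z|<s$. Also $u(z^*)=0$ and $|\nabla u|=|\varphi'|$. Harnack's inequality gives
$$u(\zeta)\ge\frac{s-|\zeta-z|}{s+|\zeta-z|}\,u(z),\qquad |\zeta-z|<s.$$
Letting $\zeta\to z$ in the direction of steepest descent of $u$, we get $|\varphi'(z)|\le 2u(z)/s$. Letting $\zeta\to z^*$ along the radius, we get $|\varphi'(z^*)|\ge u(z)/(2s)$. The lemma follows.
\end{proof}

The second lemma provides a nearly linear inverse of $\varphi$ on a large disc.

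\begin{lemma}\label{l2}
For each $r>0$ there are $z_0\in Z$ and $d\in(0,r]$ such that $\beta=\varphi'(z_0)$ satisfies
\begin{equation}\label{size}
16\,d^2|\beta|\ge r^2M(r,\varphi'),
\end{equation}
and there is an analytic function $\psi$ in the disc $|w|<d|\beta|/80$ with
\begin{equation}\label{inverse}
\varphi(\psi(w))=\varphi(z_0)+w,\qquad |\psi(w)|\le4r,\qquad |\beta\psi'(w)-1|\le\tfrac12 .
\end{equation}
\end{lemma}

\begin{proof}
Put $\delta(z)=r-|z|/4$. Let $z_0$ maximize $\delta^2|\varphi'|$ on the compact set $E=\{z\in Z:\delta(z)\ge0\}$, and put $d=\delta(z_0)$.

Suppose that $\zeta\in E$ and $|z-\zeta|\le\delta(\zeta)$. A point $z^*\in Z$ nearest to $z$ has $|z^*-\zeta|\le2\delta(\zeta)$. Hence $\delta(z^*)\ge\delta(\zeta)/2$ and $z^*\in E$. By Lemma \ref{l1},
$$\delta(\zeta)^2|\varphi'(z)|\le16\,\delta(z^*)^2|\varphi'(z^*)|\le16\,d^2|\beta|.$$
The choice $\zeta=0$ gives \eqref{size}; in particular $d>0$ and $\beta\neq0$. The choice $\zeta=z_0$ gives $|\varphi'(z)|\le16|\beta|$ for $|z-z_0|\le d$. Schwarz's lemma, applied to $\varphi'/\beta-1$, now yields
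\begin{equation}\label{linear}
\left|\frac{\varphi'(z)}{\beta}-1\right|\le\frac{17|z-z_0|}{d}\le\frac13\qquad\text{for }|z-z_0|\le t:=\frac d{51}.
\end{equation}

Let $|w|<d|\beta|/80$, so that $|w|<\frac23|\beta|t$. On the circle $|z-z_0|=t$, integration of \eqref{linear} gives
$$|\varphi(z)-\varphi(z_0)-w-\beta(z-z_0)|\le\tfrac13|\beta|t+|w|<|\beta(z-z_0)|.$$
By Rouch\'e's theorem, $\varphi(z)=\varphi(z_0)+w$ has exactly one root $z=\psi(w)$ inside this circle. By \eqref{linear} and the inverse function theorem, $\psi$ is analytic and $|\beta\psi'-1|\le\frac{1/3}{2/3}=\frac12$. Finally, $|\psi|\le|z_0|+d=4r-3d\le4r$.
\end{proof}

The last lemma treats the equation obtained when $\varphi$ is taken as the independent variable.

\begin{lemma}\label{l3}
Let $H$ be a multiple of $2\pi$ exceeding a suitable absolute constant. Suppose that $Y$ and $p$ are analytic in $|w|<2H$ and satisfy
$$Y'=p\,(e^wY+1),\qquad|p-1|\le\tfrac12 .$$
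Then $|Y|\ge\exp(e^H/2)$ at one of the two points $H\pm iH$.
\end{lemma}

\begin{proof}
Note that $\re p\ge\frac12$ and $|p|\le\frac32$. Put $x=2\log H$, let $A$ be the primitive of $pe^w$ with $A(-x)=0$, and put $F=Ye^{-A}$. Then
$$F'=pe^{-A}.$$
We integrate $F'$ along the polygonal path with successive vertices $H-iH$, $-x-iH$, $-x+iH$, $H+iH$.

On the vertical side $|e^w|=H^{-2}$, so $|A|\le2/H$. For large $H$ this gives $\re F'\ge\frac13$ there, and therefore
\begin{equation}\label{vert}
|F(-x+iH)-F(-x-iH)|\ge\tfrac23H .
\end{equation}

On the horizontal sides $w=t\pm iH$, $-x\le t\le H$, we have $e^w=e^t$, because $H$ is a multiple of $2\pi$. Hence
\begin{equation}\label{reA}
\re A(t\pm iH)\ge-\frac2H+\frac12\int_{-x}^te^s\,ds\ge\frac{e^t}{2}-1,
\end{equation}
and so
\begin{equation}\label{horiz}
|F(H\pm iH)-F(-x\pm iH)|\le\frac{3e}2\int_{-x}^{\infty}\exp(-e^t/2)\,dt\le5(x+2).
\end{equation}

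By \eqref{vert} and \eqref{horiz}, for large $H$,
$$|F(H+iH)-F(H-iH)|\ge\tfrac23H-20(\log H+1)\ge2e .$$
Thus $|F|\ge e$ at one of the points $H\pm iH$. At that point \eqref{reA} gives $|Y|=|F|e^{\re A}\ge\exp(e^H/2)$.
\end{proof}

\section{Proof of Theorem \ref{th2}}

\begin{proof}
For $r\ge1$, take $z_0,d,\beta,\psi$ from Lemma \ref{l2} and put $K=d|\beta|$. The implied constants below depend only on $\varphi$.

Let $\mu=M(1,\varphi')/16>0$. From \eqref{size} and $d\le r$ we obtain
\begin{equation}\label{K}
K\ge\frac{rM(r,\varphi')}{16}\ge\mu r,\qquad \mu\le|\beta|=\frac{K^2}{d^2|\beta|}\le\frac{K^2}{\mu}.
\end{equation}
So $K\to\infty$ as $r\to\infty$, and $\log|\beta|=O(\log K)$. Choose $\lambda$ with
$$e^{\varphi(z_0)+\lambda}=\beta,\qquad|\im\lambda|\le\pi .$$
Since $z_0\in Z$, we have $\re\lambda=\log|\beta|-\re\varphi(0)$, whence $\lambda=O(\log K)$.

Let $H$ be the largest multiple of $2\pi$ not exceeding $K/200$. For large $r$ we have $2H+|\lambda|<K/80$, so the functions
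$$Y(w)=\beta\,g(\psi(w+\lambda)),\qquad p(w)=\beta\,\psi'(w+\lambda)$$
are analytic in $|w|<2H$. By \eqref{eq} and \eqref{inverse}, they satisfy $|p-1|\le\frac12$ and
$$Y'=p\left(e^{\varphi(z_0)+\lambda+w}\,g(\psi(w+\lambda))+1\right)=p\,(e^wY+1).$$
Since $|\psi|\le4r$, Lemma \ref{l3} gives $|\beta|M(4r,g)\ge\exp(e^H/2)$. Therefore, for large $r$,
$$\log M(4r,g)\ge\tfrac12e^{K/200-2\pi}-O(\log K)\ge e^{K/250}.$$
Together with the first inequality in \eqref{K}, this proves \eqref{main}.
\end{proof}

\section{Proofs of Theorem \ref{th1} and Corollary \ref{cor}}

\begin{proof}[Proof of Theorem \ref{th1}]
Fix a positive integer $n$. As $\varphi'$ is transcendental, Cauchy's estimates show that $M(r,\varphi')/r^n\to\infty$. By \eqref{main}, $\log\log M(4r,g)\ge r^n$ for all large $r$, so $\rho_2(g)\ge n$. Since $n$ is arbitrary, $\rho_2(g)=\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
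If $\deg\varphi=n\ge1$, then $rM(r,\varphi')\ge cr^n$ for some $c>0$, and \eqref{main} gives $\rho_2(g)\ge n$. Gronwall's inequality along radii gives
$$M(r,g)\le(|g(0)|+r)\exp\left(re^{M(r,\varphi)}\right),$$
so $\rho_2(g)\le n$.

Now let $f$ and $a$ be as in Br\"uck's conjecture. By Theorem A we may assume that $a\ne0$. Then $g=f/a-1$ solves \eqref{eq}, and $\rho_2(g)$ is neither infinite nor a positive integer. By Theorem \ref{th1} and the first part of the corollary, $\varphi$ must be constant. Hence $(f'-a)/(f-a)=e^\varphi$ is a non-zero constant.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ahlfors} L.V. Ahlfors, Complex Analysis, third edition, McGraw--Hill, New York, 1979.

\bibitem{Bruck} R. Br\"uck, On entire functions which share one value CM with their first derivative, Results Math. 30 (1996), 21--24.

\bibitem{Cao} T.B. Cao, On the Br\"uck conjecture, Bull. Aust. Math. Soc. 93 (2016), 248--259.

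\bibitem{ChenShon} Z.X. Chen and K.H. Shon, On conjecture of R. Br\"uck concerning the entire function sharing one value CM with its derivative, Taiwanese J. Math. 8 (2004), 235--244.

\bibitem{Eremenko} A. Eremenko, Brody curves omitting hyperplanes, Ann. Acad. Sci. Fenn. Math. 35 (2010), 565--570.

\bibitem{GY} G.G. Gundersen and L.Z. Yang, Entire functions that share one value with one or two of their derivatives, J. Math. Anal. Appl. 223 (1998), 88--95.

\bibitem{Laine} I. Laine, Nevanlinna Theory and Complex Differential Equations, Walter de Gruyter, Berlin--New York, 1993.

\bibitem{QiYang} X.G. Qi and L.Z. Yang, Differential analogues of the Br\"uck conjecture, Ann. Polon. Math. 101 (2011), 31--38.

\bibitem{Yang} L.Z. Yang, Growth of linear differential equations and their applications, Israel J. Math. 147 (2005), 359--372.

\bibitem{Zalcman} L. Zalcman, A heuristic principle in complex function theory, Amer. Math. Monthly 82 (1975), 813--817.

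\bibitem{Zhang} Y.Y. Zhang, On the modulus of solutions of a first order differential equation, arXiv:2407.00580.

\bibitem{ZZYL} D.H. Zhao, J. Zhang, S.S. Yang and L.W. Liao, Infinite hyper-order of entire solutions of a first-order differential equation, arXiv:2611.34469 (2026).

\end{thebibliography}

\end{document}
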